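\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
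\newcommand{\CE}{\mathrm{CE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wSym}{\widehat{\Sym}}
\newcommand{\wOmega}{\widehat{\Omega}}
\newcommand{\Algd}{\mathbf{L_\infty Algd}}
\newcommand{\Algdf}{\mathbf{L_\infty Algd}_{\mathrm{fib}}}
\newcommand{\LSp}{\mathbf{L_\infty Sp}}
\newcommand{\Linfty}{\texorpdfstring{$L_\infty$}{L-infinity}}

\title{$L_\infty$ algebroids and $L_\infty$ spaces: a short comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the equivalence of Cattaneo and Jiang between transitive $L_\infty$ algebroids and $L_\infty$ spaces over dg manifolds, including the detection of weak equivalences. Their fibrant replacement functor is obtained by completing a product along the diagonal. Both results depend on the invariance of tangent complexes under quasi-isomorphisms of function algebras, which is proved here by cancelling pairs of coordinates.
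\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $L_\infty$ space, in the sense of Costello \cite{Cos}, describes a family of formal moduli problems over a smooth manifold by a curved $L_\infty$ algebra over the de Rham complex. Cattaneo and Jiang \cite{CJ} allow the base to be a dg manifold, as is needed when the classical solutions of a field theory form a derived space. The homotopy theory of these objects is developed in \cite{Jia}.

$L_\infty$ algebroids describe similar families by means of anchors and brackets. Over a smooth manifold, Grady and Gwilliam \cite{GG} used jets to pass from dg Lie algebroids to $L_\infty$ spaces. Calaque, Campos, and Nuiten \cite{CCN} proved an equivalence of $\infty$-categories over a fixed base, under which the kernel of a surjective anchor becomes a curved algebra over the de Rham complex. The comparison in \cite{CJ} is an equivalence of ordinary categories, and the base dg manifold is allowed to vary.

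The proofs in \cite{CJ} use a super Quillen--Suslin theorem, homotopy flatness, an inductive strictification of the anchors, and a theory of jets and $D$-modules on graded manifolds. They also import from Seol \cite{Seo} the fact that a weak equivalence of dg manifolds induces a weak equivalence of tangent bundles. This fact cannot be avoided, since it is the case of tangent algebroids in Theorem \ref{intro1} below. Seol's proof uses the factorization lemma in the category of fibrant objects of \cite{BLX1}, where weak equivalences are defined through tangent complexes. To start from a quasi-isomorphism of function algebras, as \cite{CJ} does, one needs in addition a comparison theorem \cite[Theorem 5.20]{Car}. The relevant implication has been proved with the cotangent complex of dg $C^\infty$-rings; see the introduction of \cite{BLX2}.

\subsection{Main results}

We prove the two main theorems of \cite{CJ}, in the same generality, from linear algebra, calculus in local coordinates, and partitions of unity. A functor is said to \emph{detect} weak equivalences if a morphism is a weak equivalence exactly when its image is one.

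\begin{thm}[Theorem \ref{main1}]\label{intro1}
Over dg manifolds, the category $\LSp$ of $L_\infty$ spaces and the category $\Algdf$ of transitive $L_\infty$ algebroids are equivalent, by functors that detect weak equivalences.
\end{thm}

Both kinds of objects are complete filtered algebras, and the equivalence is a change of generators. Weak equivalences are tested on finite-dimensional complexes at classical points (Proposition \ref{fiber}). The invariance of tangent complexes is then proved directly, by an induction that removes two coordinates at a time (Proposition \ref{tangent}).

\begin{thm}[Corollary \ref{main2}]\label{intro2}
The category of all $L_\infty$ algebroids over dg manifolds admits a faithful functor $\mathbf{Fib}\colon \Algd\to\LSp$ that detects weak equivalences.
\end{thm}

The functor sends $\sL$ to the completion of $\sT_\sM\times\sL$ along the diagonal. It agrees with that of \cite{CJ} (Remark \ref{jets}), but its differential and its functoriality are now inherited from the product. The graph of the anchor also gives a natural weak equivalence from $\sL$ to its replacement. Unlike the jet prolongation used in \cite{CJ}, this is a morphism of $L_\infty$ algebroids.

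Several ideas are borrowed. The comparison through filtered algebras, the canonical map from the de Rham algebra, and the use of the exact sequence of the anchor come from \cite{CJ}; see also \cite{CCN}. Localizing on the base and treating classical and non-classical points separately follows \cite{Seo}. Cancelling contractible pairs, and adjoining such pairs to make a map surjective, are adapted from the theory of Sullivan algebras \cite[\S\S12, 14]{FHT}. The description of jets by the diagonal is Grothendieck's \cite[\S16]{Gro}. No result of these works is assumed in the proofs.

\subsection{Notation}

Manifolds are real, Hausdorff, and second countable. Elements of graded objects are homogeneous, and completions are taken degree by degree.

\begin{description}[leftmargin=3cm, labelsep=1cm]
\item[cdga] Commutative dg algebra, with differential of degree $1$
\item[$\sO_\sM$, $\sT_\sM$] Functions and vector fields on $\sM$
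\item[$\Omega^k_\sM$] The sheaf $\Sym^k_{\sO_\sM}(\sT_\sM[1]^\vee)$ of $k$-forms
\item[$\wOmega_\sM$] The product $\prod_{k\geq0}\Omega^k_\sM$, filtered by form degree
\item[$\fm_p$] Kernel of the evaluation $\sO_{\sM,p}\to\R$
\item[$\sE_p$, $\sE|_p$] Stalk and fiber $\sE_p/\fm_p\sE_p$ of a module $\sE$
\end{description}

\section{Dg vector bundles at classical points}

In this section, we show that quasi-isomorphisms of dg vector bundles can be recognized on fibers, and that weak equivalences of dg manifolds preserve tangent complexes.

\subsection{Dg manifolds}

A \emph{graded manifold} $\sM=(M,\sO_\sM)$ has a structure sheaf locally of the form $C^\infty_{\R^n}\otimes\Sym(W)$, where $W$ is finite-dimensional and concentrated in negative degrees. It is a \emph{dg manifold} if $\sO_\sM$ carries a derivation $Q$ of degree $1$ with $Q^2=0$. For degree reasons, $Q$ vanishes on $\sO_\sM^0=C^\infty_M$. The differential of any dg $\sO_\sM$-module is therefore $C^\infty_M$-linear.

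\begin{defn}
A morphism $f\colon\sM_1\to\sM_2$ of dg manifolds is a \emph{weak equivalence} if $f^\sharp$ is a quasi-isomorphism on global functions. A point $p\in M$ is \emph{classical} if $Q(\fm_p)\subset\fm_p$.
\end{defn}

Morphisms send classical points to classical points. We use the following standard consequences of Taylor's formula and the inverse function theorem.
\begin{itemize}
\item Elements of $\fm_p$ are coordinates near $p$ if and only if their classes form a basis of $\fm_p/\fm_p^2$.
\item The ideal of a coordinate subspace $z_1=\dots=z_r=0$ is generated by the $z_i$.
\item Morphisms, and derivations along a morphism with values in a locally free module, are locally specified by their values on coordinates.
\end{itemize}

\subsection{Dg vector bundles}

A \emph{graded vector bundle} is a locally free graded $\sO_\sM$-module of finite total rank. A \emph{dg vector bundle} is a dg $\sO_\sM$-module whose underlying graded module is of this kind. Its fiber at a classical point is a finite-dimensional complex.

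\begin{lem}\label{frame}
Let $\sE$ be a graded vector bundle.
\begin{enumerate}
\item Sections whose values form a basis of $\sE|_p$ form a frame near $p$.
\item Every surjection $\rho\colon\sE'\to\sE$ of graded $\sO_\sM$-modules splits. If $\sE'$ is a graded vector bundle, then so is $\ker\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Express the sections in a frame, and order both lists by degree. There are no functions of positive degree, so the resulting matrix is block triangular. Its diagonal blocks are matrices of smooth functions which are invertible at $p$, hence near $p$.

(2) Lifting a frame of $\sE$ gives a local splitting, and a partition of unity gives a global one. If $\sE'$ is a graded vector bundle, complete the lifted sections to a local frame by (1). After subtracting combinations of the lifted sections, the added sections lie in $\ker\rho$, and they form a frame of it.
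\end{proof}

\begin{prop}\label{fiber}
A morphism of dg vector bundles over $\sM$ is a quasi-isomorphism on global sections if and only if it is a quasi-isomorphism on the fiber at every classical point.
\end{prop}

\begin{proof}
Let $(\sE,d)$ be its cone. The complex $\sE(M)$ is acyclic if and only if all stalks $\sE_p$ are. Indeed, $d$ is $C^\infty_M$-linear, so a bump function extends a germ of a cocycle to a global cocycle, and a partition of unity glues local primitives.

If $p$ is not classical, there is a germ $g$ of degree $-1$ with $Qg$ invertible. Then $\theta=g/Qg$ satisfies $Q\theta=1$, and every cocycle $c\in\sE_p$ equals $d(\theta c)$.

Let $p$ be classical. We show by induction on the rank that $\sE_p$ is acyclic if and only if $\sE|_p$ is. Suppose that the rank is positive and that one of the two is acyclic. Then there is an $e\in\sE_p$ with $de\notin\fm_p\sE_p$. This is clear if $\sE|_p$ is acyclic. If $\sE_p$ is acyclic, a frame element of highest degree is closed for degree reasons, so it is of the form $de$.

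The values of $e$ and $de$ at $p$ are nonzero and have different degrees. By Lemma \ref{frame}, these sections are part of a frame. They span a dg submodule which is acyclic and has acyclic fiber. Dividing by it lowers the rank and changes the cohomology of neither $\sE_p$ nor $\sE|_p$.
\end{proof}

\subsection{Tangent complexes}

By a \emph{local algebra} we mean the stalk $A=\sO_{\sM,p}$ of a dg manifold at a classical point, with its ideal $\fm_A=\fm_p$. Morphisms of local algebras are those induced by locally defined morphisms of dg manifolds. Put
\[
V(A)\coloneqq\fm_A/\fm_A^2.
\]
This complex is dual to the tangent complex $\sT_\sM|_p$. The map $g\mapsto\dd g$ identifies it with $\Omega^1_\sM|_p$, up to a shift.

\begin{prop}\label{tangent}
Let $f\colon\sM_1\to\sM_2$ be a weak equivalence and $p$ a classical point of $\sM_1$. Then $\Omega^1_{\sM_2}|_{f(p)}\to\Omega^1_{\sM_1}|_p$ is a quasi-isomorphism.
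\end{prop}

The proof repeats the cancellation above for algebras, using the following lemma.

\begin{lem}\label{cancel}
Let $A$ be a local algebra, and let $u\in\fm_A$ satisfy $v\coloneqq Qu\notin\fm_A^2$. Then $\bar A=A/(u,v)$ is a local algebra, and both $A\to\bar A$ and $V(A)\to V(\bar A)$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
Since $Q$ preserves $\fm_A^2$, we have $u\notin\fm_A^2$. Thus $u$ and $v$ are part of a coordinate system, and $\bar A$ is the local algebra of the dg submanifold $u=v=0$. The kernel of $V(A)\to V(\bar A)$ is the acyclic complex spanned by $u$ and $v$. It remains to show that the ideal $I=(u,v)$ is acyclic.

Suppose that $u$ is odd, and let $c=va+ub$ be a cocycle. Then $c-Q(ua)=ub'$ with $b'=b+Qa$. As $u^2=0$, we get
\[
0=u\,Q(ub')=v\,ub'.
\]
The even coordinate $v$ is not a zero divisor. Hence $ub'=0$ and $c=Q(ua)$.

Suppose that $u$ is even. For $k\geq1$, the $\bar A$-module $I^k/I^{k+1}$ is free on $u^k$ and $Q(u^k)=ku^{k-1}v$, so it is acyclic. Hence every $I/I^k$ is acyclic. The odd element $v$ has negative degree, and so does $u$. Therefore $I^k$ lies in degrees $\leq-k$, and $I$ is acyclic.
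\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
Let $\varphi\colon B\to A$ be the induced map from $B=\sO_{\sM_2,f(p)}$ to $A=\sO_{\sM_1,p}$. Bump functions show that $A$ is the localization of $\sO_{\sM_1}(M_1)$ at the smooth functions not vanishing at $p$. These are cocycles, and localization is exact. So $H(A)$ is the localization of $H(\sO_{\sM_1}(M_1))$ at the maximal ideal of $H^0$ given by evaluation at $p$. The same holds for $B$ and $f(p)$, and the ring isomorphism $H(f^\sharp)$ matches the two maximal ideals. Thus $\varphi$ is a quasi-isomorphism.

We now show that $V(\varphi)$ is a quasi-isomorphism for every quasi-isomorphism $\varphi\colon B\to A$ of local algebras.

\emph{Case 1: $V(\varphi)$ is surjective.} We use induction on $r=\dim\ker V(\varphi)$, the case $r=0$ being trivial. Choose coordinates $s_1,\dots,s_m,z_1,\dots,z_r\in\fm_B$ such that the $\varphi(s_i)$ are coordinates of $A$. Each $\varphi(z_k)$ is a function of the $\varphi(s_i)$. Subtracting the same function of the $s_i$ from $z_k$, we may assume that $\varphi(z_k)=0$. Then $\varphi$ is surjective with kernel $K=(z_1,\dots,z_r)$, so $K$ is acyclic.

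Let $v$ be a $z_k$ of highest degree. The ideal $K$ vanishes above this degree, so $Qv=0$, and $v=Qu$ for some $u\in K$. Hence $\varphi$ factors through a map $\bar\varphi\colon B/(u,v)\to A$, which is a quasi-isomorphism by Lemma \ref{cancel}. The map $V(\bar\varphi)$ is surjective with kernel of dimension $r-2$, so it is a quasi-isomorphism by induction. By Lemma \ref{cancel}, so is $V(\varphi)$.

\emph{Case 2: $\varphi$ is arbitrary.} Let $\theta_1,\dots,\theta_n$ be the coordinates of negative degree of $A$. Form a local algebra $P$ by adjoining to $B$ coordinates $u_i$ of degree $|\theta_i|$ and $v_i=Qu_i$ of degree $|\theta_i|+1\leq0$. (Functions depend smoothly on those $v_i$ that have degree $0$.) Extend $\varphi$ to
\[
\psi\colon P\longrightarrow A,\qquad u_i\mapsto\theta_i,\quad v_i\mapsto Q\theta_i.
\]
The inclusion $B\to P$ is a section of the quotient by all $u_i$ and $v_i$. By Lemma \ref{cancel}, applied $n$ times, $B\to P$ and $V(B)\to V(P)$ are quasi-isomorphisms. So $\psi$ is a quasi-isomorphism, and by Case 1 it suffices to show that $V(\psi)$ is surjective.

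This holds in negative degrees by construction. An element $a\in\fm_A$ of degree $0$ is a cocycle, so $a=\varphi(b)+Qc$ with $|c|=-1$. Evaluation at the base point gives $b\in\fm_B$. The image of the chain map $V(\psi)$ contains the class of $c$, hence that of $Qc$, hence that of $a$.
\end{proof}

\section{\Linfty\ algebroids and formal algebras}

In this section, we recall $L_\infty$ algebroids in their Chevalley--Eilenberg form and establish two properties of the algebras that occur.

\begin{defn}
A \emph{formal algebra} over a dg manifold $\sM$ is a sheaf of cdgas $(\sA,D)$ on $M$, with a complete multiplicative filtration $\sA=F^0\sA\supset F^1\sA\supset\cdots$ by dg ideals and a map of graded algebras $\sO_\sM\to\sA$, such that
\begin{itemize}
\item $\sO_\sM\to\Gr^0\sA$ is an isomorphism of cdgas;
\item $\Gr^1\sA$ is a graded vector bundle, and $\Sym_{\sO_\sM}(\Gr^1\sA)\to\Gr\sA$ is an isomorphism.
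\end{itemize}
A \emph{morphism over} $f\colon\sM_1\to\sM_2$ is a filtered cdga map $\Phi\colon\sA_2\to f_*\sA_1$ extending $f^\sharp$.
\end{defn}

These are the structure sheaves of the quasi-dg manifolds of \cite{CJ}, with their base-preserving morphisms. An example is $\wOmega_\sM$ with the differential $D_\sM=\dd+L_Q$. The pullback of forms $f^*$ is a morphism over $f$.

For every formal algebra, $\Gr^1\sA$ is a dg vector bundle. A morphism $\Phi$ over $f$ induces a map $\Gr^1\Phi\colon f^*\Gr^1\sA_2\to\Gr^1\sA_1$ of dg vector bundles.

\begin{defn}
An \emph{$L_\infty$ algebroid} over $\sM$ is a graded vector bundle $\sL$ with a differential $D_\sL$ that makes
\[
\CE(\sL)\coloneqq\wSym_{\sO_\sM}(\sL[1]^\vee),
\]
filtered by symmetric degree, a formal algebra. A \emph{morphism} $\sL_1\to\sL_2$ consists of $f\colon\sM_1\to\sM_2$ and a morphism $\Phi\colon\CE(\sL_2)\to f_*\CE(\sL_1)$ over $f$. It is a \emph{weak equivalence} if $f$ is one and the transpose $\sL_1\to f^*\sL_2$ of $\Gr^1\Phi$ is a quasi-isomorphism on global sections.
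\end{defn}

Proposition \ref{fiber} and duality for finite-dimensional complexes give the following test.

\begin{cor}\label{test}
A morphism $(f,\Phi)$ of $L_\infty$ algebroids is a weak equivalence if and only if $f$ is one and $\Gr^1\Phi|_p$ is a quasi-isomorphism at every classical point $p$ of $\sM_1$. \qed
\end{cor}

\begin{lem}\label{gen}
Let $\sA$ be a formal algebra. Any $\sO_\sM$-linear map $\sE\to F^1\sA$ that induces an isomorphism $\sE\cong\Gr^1\sA$ extends to an isomorphism of filtered graded algebras $\wSym_{\sO_\sM}(\sE)\cong\sA$. In particular, $\sA\cong\CE(\sL)$ for some $L_\infty$ algebroid $\sL$.
\end{lem}

\begin{proof}
The multiplicative extension is an isomorphism on $\Gr$, and both sides are complete. For the last claim, split $F^1\sA\to\Gr^1\sA$ by Lemma \ref{frame} and transport the differential.
\end{proof}

Locally, then, $\sA=\sO_\sM[[\xi]]$ for finitely many generators $\xi^a$. A filtered derivation along a morphism of formal algebras is determined by its values on the $\xi^a$ and on coordinates $x^\mu$ of $\sM$. Likewise, compatibility with the differentials can be checked on these elements.

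\begin{lem}\label{anchor}
Every formal algebra $\sA$ receives a unique morphism $h\colon\wOmega_\sM\to\sA$ over the identity. Every morphism $\Phi\colon\sA_2\to f_*\sA_1$ over $f$ satisfies $\Phi\circ h_2=h_1\circ f^*$.
\end{lem}

\begin{proof}
A morphism $\wOmega_{\sM_2}\to f_*\sA_1$ over $f$ must send $\dd g=D_{\sM_2}g-Qg$ to $(D-Q)f^\sharp g$. So there is at most one, which proves uniqueness and the stated identity.

For existence, note that $D-Q\colon\sO_\sM\to F^1\sA$ is a derivation with values in a product of graded vector bundles. It therefore factors through $\dd$, and $h(\dd g)=Dg-Qg$ defines a filtered $\sO_\sM$-algebra map. The derivation $Dh-hD_\sM$ vanishes on every function $g$. It also vanishes on $D_\sM g$, since $DhD_\sM g=D^2g=0$. Hence it vanishes on $\dd g$, and so it is zero.
\end{proof}

For $\sA=\CE(\sL)$, the transpose of $\Gr^1h$ is, up to sign, the \emph{unary anchor} $\rho_1\colon\sL\to\sT_\sM$. The algebroid is \emph{transitive} if $\rho_1$ is surjective. This is the case whenever $\Gr^1h$ locally sends the $\dd x^\mu$ to part of a frame.

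\section{\Linfty\ spaces and transitive algebroids}

In this section, we recall $L_\infty$ spaces and prove Theorem \ref{intro1}.

\subsection{\Linfty\ spaces}

Let $\fg$ be a locally free graded $\wOmega_\sM$-module of finite total rank, filtered by $F^k\fg=F^k\wOmega_\sM\cdot\fg$. Put
\[
\CE(\fg)\coloneqq\wSym_{\wOmega_\sM}(\fg[1]^\vee),
\]
completed for the filtration in which $\Omega^1_\sM$ and $\fg[1]^\vee$ both have weight one.

\begin{defn}
An \emph{$L_\infty$ space} over $\sM$ is such a module $\fg$ with a differential that extends $D_\sM$ and makes $\CE(\fg)$ a filtered cdga. A \emph{morphism} $(\sM_1,\fg_1)\to(\sM_2,\fg_2)$ consists of $f\colon\sM_1\to\sM_2$ and a filtered cdga map $\Phi\colon\CE(\fg_2)\to f_*\CE(\fg_1)$ extending the pullback of forms.
\end{defn}

This is the Chevalley--Eilenberg form of the definition in \cite{CJ}. The components of the differential on $\fg[1]^\vee$ are the transposes of the brackets $l_n$, $n\geq0$. By extension of scalars, $\Phi$ is a curved $L_\infty$ morphism $\{\phi_n\}_{n\geq0}$ from $\fg_1$ to $f^*\fg_2$ over $\wOmega_{\sM_1}$. Preservation of the filtration says that $l_0$ and $\phi_0$ lie in $F^1$.

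\begin{defn}
The morphism $(f,\Phi)$ is a \emph{weak equivalence} if $f$ is one and $\Gr\phi_1\colon\Gr\fg_1\to\Gr f^*\fg_2$ is a quasi-isomorphism on global sections, for the differentials $\Gr l_1$.\footnote{One may equally take global sections first and filter by powers of $(F^1\wOmega_\sM)(M)$. The result is the same because global sections are exact on $C^\infty_M$-modules and finitely many global sections generate $\Omega^1_\sM$.}
\end{defn}

Write $\bar\fg=\Gr^0\fg$ and $\bar\phi_1=\Gr^0\phi_1$. By the Leibniz rule, $\Gr^k\fg=\Omega^k_\sM\otimes_{\sO_\sM}\bar\fg$ as dg vector bundles, and by linearity $\Gr^k\phi_1=\id\otimes\bar\phi_1$. Tensor products over $\R$ preserve quasi-isomorphisms, so Proposition \ref{fiber} gives a second test.

\begin{cor}\label{testsp}
A morphism $(f,\Phi)$ of $L_\infty$ spaces is a weak equivalence if and only if $f$ is one and $\bar\phi_1|_p$ is a quasi-isomorphism at every classical point $p$ of $\sM_1$. \qed
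\end{cor}

\subsection{The equivalence}

Locally $\CE(\fg)=\sO_\sM[[\dd x,\xi]]$, where $\xi$ is a frame of $\fg[1]^\vee$. So $\CE(\fg)$ is a formal algebra, and its map $h$ is the inclusion of $\wOmega_\sM$. Using Lemma \ref{gen}, choose for each $\fg$ an $L_\infty$ algebroid $\sL_\fg$ and an identification $\CE(\fg)\cong\CE(\sL_\fg)$. The $\dd x^\mu$ are part of a frame of $\Gr^1\CE(\fg)$, so $\sL_\fg$ is transitive. Sending $(f,\Phi)$ to itself, we obtain a functor
\[
\LSp\longrightarrow\Algdf,\qquad\fg\longmapsto\sL_\fg.
\]

\begin{thm}\label{main1}
This functor is an equivalence of categories. Both it and its quasi-inverses detect weak equivalences.
\end{thm}

\begin{proof}
By Lemma \ref{anchor}, every morphism of formal algebras $\CE(\fg_2)\to f_*\CE(\fg_1)$ over $f$ extends the pullback of forms. So the functor is fully faithful.

Let $\sL$ be transitive. By Lemma \ref{frame}, $\ker\rho_1$ is a graded vector bundle and $\sL\cong\sT_\sM\oplus\ker\rho_1$. Dually, $\Gr^1h$ embeds $\Omega^1_\sM$ into $\sL[1]^\vee$ with a complement $\sW\cong(\ker\rho_1)[1]^\vee$. Apply Lemma \ref{gen} to the map $\Omega^1_\sM\oplus\sW\to F^1\CE(\sL)$ given by $h$ and the inclusion. With $\fg=\wOmega_\sM\otimes_{\sO_\sM}\ker\rho_1$, this yields an isomorphism of filtered graded algebras
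\[
\CE(\fg)=\wSym_{\sO_\sM}(\Omega^1_\sM\oplus\sW)\longrightarrow\CE(\sL)
\]
that restricts to $h$ on $\wOmega_\sM$. Transport $D_\sL$ to $\CE(\fg)$. Since $h$ is a cdga map, the result extends $D_\sM$. Thus $\fg$ is an $L_\infty$ space with $\sL_\fg\cong\sL$, and the functor is essentially surjective.

Let $(f,\Phi)$ be a morphism of $L_\infty$ spaces. Both notions of weak equivalence require $f$ to be one, so assume that it is. Modulo $F^2$ and forms, only the linear terms of $D$ and $\Phi$ survive on the generators $\xi$. Hence at a classical point $p$, with $q=f(p)$, we have a morphism of short exact sequences of complexes
\[
\begin{tikzcd}
0\arrow[r] & \Omega^1_{\sM_2}|_q\arrow[r]\arrow[d,"f^*"] & \Gr^1\CE(\fg_2)|_q\arrow[r]\arrow[d,"\Gr^1\Phi"] & {\bar\fg_2[1]^\vee|_q}\arrow[r]\arrow[d,"\bar\phi_1^\vee"] & 0\\
0\arrow[r] & \Omega^1_{\sM_1}|_p\arrow[r] & \Gr^1\CE(\fg_1)|_p\arrow[r] & {\bar\fg_1[1]^\vee|_p}\arrow[r] & 0.
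\end{tikzcd}
\]
The left arrow is a quasi-isomorphism by Proposition \ref{tangent}. So the middle arrow is one if and only if the right arrow is. By Corollaries \ref{test} and \ref{testsp}, the functor detects weak equivalences. The same holds for a quasi-inverse, since composing with isomorphisms does not affect the test of Corollary \ref{test}.
\end{proof}

\section{Fibrant replacement along the diagonal}

In this section, we replace each $L_\infty$ algebroid functorially by a transitive one and prove Theorem \ref{intro2}.

\subsection{The completed product}

Let $\sL$ be an $L_\infty$ algebroid over $\sM$, and put $\sA=\CE(\sL)$. The product algebroid $\sT_\sM\times\sL$ over $\sM\times\sM$ has the Chevalley--Eilenberg algebra
\[
\sP\coloneqq\wSym_{\sO_{\sM\times\sM}}\bigl(\pi_1^*\Omega^1_\sM\oplus\pi_2^*\sL[1]^\vee\bigr),
\]
where $\pi_1,\pi_2$ are the projections. Its local variables are $(x,\dd x)$ on the first factor and $(x',\xi)$ on the second. Its differential $D$ is the unique filtered derivation equal to $D_\sM$ on the first factor and to $D_\sL$ on the second. The derivation $D^2$ vanishes on all the variables, so it is zero.

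The graph of the anchor is the morphism
\[
\gamma\colon\sP\longrightarrow\Delta_*\sA
\]
over the diagonal $\Delta\colon\sM\to\sM\times\sM$ which is $h$ on the first factor and the identity on the second. It commutes with the differentials because it does so on each factor. Hence $\sK\coloneqq\gamma^{-1}(\Delta_*F^1\sA)$ is a dg ideal. Define
\[
\sJ\coloneqq\varprojlim_n\Delta^{-1}(\sP/\sK^n),
\]
filtered by the kernels of the projections, and regard it as an $\sO_\sM$-algebra through the first factor.

\begin{lem}\label{formal}
The cdga $\sJ$ is a formal algebra over $\sM$, and $\sJ\cong\CE(\bfJ\sL)$ for a transitive $L_\infty$ algebroid $\bfJ\sL$.
\end{lem}

\begin{proof}
Use the same chart on both factors, and put $y=x'-x$. The ideal $\sK$ is generated by $\dd x$, $y$, and $\xi$. By Taylor's formula in $y$, the $\sO_\sM$-module $\Delta^{-1}(\sP/\sK^n)$ is free on the monomials of length less than $n$ in these generators. Thus, locally,
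\begin{equation}\label{local}
\sJ=\sO_\sM[[\dd x,y,\xi]].
\end{equation}
Moreover, $\gamma$ identifies $\Gr^0\sJ$ with the cdga $\sO_\sM$. So $\sJ$ is a formal algebra, and Lemma \ref{gen} provides $\bfJ\sL$. The first factor gives a morphism $\wOmega_\sM\to\sJ$ over the identity, which must be the map of Lemma \ref{anchor}. It sends the $\dd x^\mu$ to part of a frame of $\Gr^1\sJ$, so $\bfJ\sL$ is transitive.
\end{proof}

The second factor and the map $\gamma$ induce filtered cdga maps
\[
\sA\xrightarrow{\ j\ }\sJ\xrightarrow{\ \eta\ }\sA,\qquad\eta\circ j=\id.
\]
The map $\eta$ is a morphism over the identity. The map $j$ need not be $\sO_\sM$-linear, but it induces the identity on $\Gr^0$. Hence $\Gr^1j$ is a map of dg vector bundles.

\begin{prop}\label{unit}
At every classical point, $\Gr^1j$ and $\Gr^1\eta$ are quasi-isomorphisms on fibers. In particular, $\eta$ defines a weak equivalence $\sL\to\bfJ\sL$.
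\end{prop}

\begin{proof}
By \eqref{local}, $\Gr^1j$ is the inclusion of the span of the $\xi^a$. Its cokernel has the frame $y^\mu,\dd x^\mu$. Writing $Q^\mu=Qx^\mu$, we compute
\[
Dy^\mu=j(D_\sL x^\mu)-D_\sM x^\mu=-\dd x^\mu+\bigl(Q^\mu(x+y)-Q^\mu(x)\bigr)+j\bigl(h(\dd x^\mu)\bigr).
\]
In the cokernel, the last term vanishes and the middle term is a combination of the $y^\nu$. So $y^\mu,Dy^\mu$ is also a frame of the cokernel, whose fibers at classical points are therefore acyclic. This proves the claim for $j$. The claims for $\eta$ follow from $\eta\circ j=\id$ and Corollary \ref{test}.
\end{proof}

\subsection{The replacement functor}

A morphism $(f,\Phi)\colon\sL_1\to\sL_2$ gives a morphism $\Psi\colon\sP_2\to(f\times f)_*\sP_1$ over $f\times f$, equal to $f^*$ on the first factor and to $\Phi$ on the second. By Lemma \ref{anchor}, $\gamma_1\circ\Psi=\Phi\circ\gamma_2$. Hence $\Psi$ sends $\sK_2$ into $\sK_1$. It induces a morphism $\bfJ\Phi\colon\sJ_2\to f_*\sJ_1$ over $f$, and
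\begin{equation}\label{natural}
\eta_1\circ\bfJ\Phi=\Phi\circ\eta_2.
\end{equation}
The construction respects identities and composition. It defines a functor $\bfJ\colon\Algd\to\Algdf$, and \eqref{natural} says that the weak equivalence $\sL\to\bfJ\sL$ is natural.

\begin{thm}\label{J}
The functor $\bfJ$ is faithful and detects weak equivalences.
\end{thm}

\begin{proof}
The functor does not change $f$, and $\Phi=\eta_1\circ\bfJ\Phi\circ j_2$ by \eqref{natural}. So it is faithful.

Apply $\Gr^1$ to \eqref{natural}, and take fibers at a classical point $p$ of $\sM_1$. By Proposition \ref{unit} at $p$ and at $f(p)$, the map $\Gr^1\bfJ\Phi|_p$ is a quasi-isomorphism if and only if $\Gr^1\Phi|_p$ is. Corollary \ref{test} completes the proof.
\end{proof}

Combining Theorems \ref{main1} and \ref{J} gives the second main result.

\begin{cor}\label{main2}
The composite
\[
\mathbf{Fib}\colon\Algd\xrightarrow{\ \bfJ\ }\Algdf\simeq\LSp
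\]
is faithful and detects weak equivalences. \qed
\end{cor}

\begin{rmk}\label{jets}
Up to natural isomorphism, this is the functor of \cite{CJ}, which is defined by the de Rham complex of the infinite jets of $\sA$. That algebra also has the local form \eqref{local}, and its jet prolongation is the Taylor expansion $a(x,\xi)\mapsto a(x+y,\xi)$, which is $j$. In both constructions, forms and prolongations generate topologically. On these generators the differential acts by $D_\sM$ and $D_\sL$, and morphisms act by $f^*$ and $\Phi$. So the two constructions agree. In particular, $\sJ=\sA$ when $\sM$ is a point, and for $\sL=0$ one obtains the jet algebra of $\sM$, identified in \cite{CJ} with its Fedosov resolution.
\end{rmk}

\end{document}
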